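\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amscd,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thmintro}{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\sssec}{\subsubsection}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Hk}{\mathscr H_{G,u}}
\newcommand{\ta}{{}^\tau}
\newcommand{\sm}{\smallsetminus}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cht}{Cht}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\Spec}{Spec}

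\title[Hecke finiteness for the cohomology of stacks of shtukas]{A short proof that the cohomology of stacks of shtukas is finitely generated over a Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G35, 11F70}
\keywords{Shtukas, Hecke correspondences, Harder--Narasimhan strata}

\begin{document}

\begin{abstract}
We give a short proof of C.~Xue's theorem that the compactly supported cohomology of a stack of shtukas is finitely generated over the spherical Hecke algebra at one place. Between deep Harder--Narasimhan strata, the leading part of a Hecke correspondence is the graph of a finite \'etale covering, so it is surjective on cohomology. The theorem then follows from the ascending chain condition. Neither constant term morphisms nor shtukas for Levi subgroups are needed.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a finite field $\Fq$ and a curve $X$ over it, smooth, projective and geometrically connected, with function field $F$ and ad\`ele ring $\mathbb A$. Fix also a split connected reductive group $G$ over $\Fq$ with center $Z_G$, a finite subscheme $N$ of $X$, and a cocompact lattice $\Xi$ in $Z_G(F)\backslash Z_G(\mathbb A)$. Coefficients are taken in a finite extension $E$ of $\Q_\ell(\sqrt q)$, where $\ell\nmid q$.

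A finite set $I$ and a finite dimensional representation $W$ of $\widehat G^I$ over $E$ determine a stack of shtukas $\Cht_{G,N,I,W}$ over $(X\sm N)^I$, together with a Satake sheaf on its quotient by $\Xi$ (\cite{Var04}, \cite{Laf18}). We write $H^j_{G,N,I,W,\overline x}$ for the compactly supported cohomology of this sheaf on the fiber over a geometric point $\overline x$. This space is usually infinite dimensional. For a place $u$ of $X\sm N$, it is a module over
$$\Hk=C_c(G(\cO_u)\backslash G(F_u)/G(\cO_u),E).$$

\begin{thmintro}\label{thm-main}
Let $u$ be a place of $X\sm N$ and let $\overline x$ be a geometric point of $(X\sm N)^I$ with no coordinate over $u$. Then the $\Hk$-module $H^j_{G,N,I,W,\overline x}$ is finitely generated for every $j\in\Z$.
\end{thmintro}

This result is due to Xue \cite[Theorem~2]{Xue20b}. Her hypothesis on $\overline x$ forces all its coordinates to be generic, so Theorem~\ref{thm-main} contains her statement. For $G=PGL_2$, a result of this kind appears earlier in Yun and Zhang \cite[Section~7]{YZ17}; see \cite{Bie26} for a recent variant with level structure.

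As far as we know, Xue's proof has remained the only one for general $G$. It is carried over to integral coefficients in \cite{Xue20c}. The smoothness theorem of \cite{Xue20d} compares the fibers at different points $\overline x$, and that paper obtains the Weil group action without the finiteness theorem, but does not reprove the latter. The proof in \cite{Xue20b} rests on the following results from Sections~3--6 of \cite{Xue20a}:
\begin{enumerate}
\item[(1)] the construction, through the geometric Satake equivalence, of Hecke equivariant constant term morphisms with values in the cohomology of shtukas for Levi subgroups;
\item[(2)] the contractibility theorem, by which these morphisms are isomorphisms on deep Harder--Narasimhan strata;
\item[(3)] the injectivity of the map from the cohomology of a large truncation to the whole cohomology, obtained by induction on the semisimple rank.
\end{enumerate}

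We keep Xue's plan of filtering by Harder--Narasimhan type and studying the leading terms of Hecke operators, but we use none of (1), (2), (3). They are replaced by two observations.
\begin{enumerate}
\item[(1$'$)] Deep strata can be compared directly with each other. The leading part of a Hecke correspondence is the graph of a finite \'etale covering from one stratum onto another (Proposition~\ref{prop-covering}). The leading term of the Hecke operator is thus a trace map, and is surjective whatever the sheaf. The proof is a count of cosets in $G(F_u)/G(\cO_u)$.
\item[(2$'$)] Surjectivity on strata is enough. An infinite sequence of necessary generators would produce a strictly increasing chain of subspaces in the cohomology of a single stratum.
\end{enumerate}

Apart from textbook facts on algebraic groups and \'etale cohomology, we quote only the Harder--Narasimhan theorem for $G$-bundles and the constructions needed to state Theorem~\ref{thm-main}. These are listed in Section~\ref{ssec-reminders}. Section~\ref{sec-example} illustrates (1$'$) and is not used afterwards. Section~\ref{sec-proof} contains the proof.

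\section{The example of $SL_2$ without paws}\label{sec-example}

Take $G=SL_2$, $I=N=\emptyset$ and $\Xi=1$. The cohomology is then the space of finitely supported functions on rank two bundles $\cE$ with trivialized determinant. What follows is close to Serre's description of the cusps of a quotient of the Bruhat--Tits tree \cite[Chapter~II, \S2]{Ser80}.

Let $Y^0$ be the groupoid of semistable bundles. For $d>0$, let $Y^d$ be the groupoid of bundles having a line subbundle $\cL$ of degree $d$, which is then unique. Each $Y^d$ has finitely many isomorphism classes. Let $l=\deg u$ and let $\varpi$ be a uniformizer at $u$. A \emph{neighbor} of $\cE$ is obtained by replacing a basis $(e_1,e_2)$ at $u$ with $(\varpi^{-1}e_1,\varpi e_2)$. Summing over neighbors defines a Hecke operator $h$.

In passing to a neighbor, the degree of a line subbundle increases by at most $l$. If $d>0$, a bundle $\cE\in Y^d$ has exactly one neighbor in $Y^{d+l}$, namely
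$$f(\cE)=\cE(-u)+\cL(u).$$
Conversely, let $\cE'\in Y^{d+l}$ have a basis $(e'_1,e'_2)$ at $u$ with $e'_1$ in the destabilizing line. Its neighbors in $Y^d$ are given by the bases
$$\big(\varpi e'_1,\ \varpi^{-1}(e'_2+ze'_1)\big),\qquad z\in\cO_u/\varpi^2 .$$
So $f\colon Y^d\to Y^{d+l}$ is a covering of degree $q^{2l}$. For a function $\varphi$ on $Y^{d+l}$ we obtain
$$h(f^*\varphi)=q^{2l}\varphi+(\text{a function supported on lower strata}).$$
By induction, the functions on $Y^0,\dots,Y^l$ generate the Hecke module.

Two further points need attention when there are paws. A class on a closed stratum need not extend to the truncation; this is dealt with in Section~\ref{ssec-strategy}. The destabilizing reduction need not be compatible with Frobenius; this is dealt with in Section~\ref{ssec-reducible}.

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

We may assume that $\overline x=\Spec k$ with $k$ algebraically closed. Bundles are on $X_k$, and all stacks are given their reduced structure. We put $l=\deg u$ and $K=G(\cO_u)$.

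\subsection{Reminders on bundles and shtukas}\label{ssec-reminders}

\sssec{}
Choose a Borel subgroup $B=TU$ of $G$, with $T$ a split maximal torus and $U$ unipotent. Parabolic subgroups contain $B$ and their Levi subgroups contain $T$. The Weyl group of a Levi subgroup $M$ is $W_M$, and $2\rho$ is the sum of the positive roots.

Let $V$ be the space of rational coweights of $G^{\mathrm{ad}}$. We write $\mu\le\mu'$ if $\mu'-\mu$ is a nonnegative combination of simple coroots. A coweight of $G$ and its image in $V$ are denoted by the same letter, and these images form a lattice $\Lambda\subset V$. For dominant $\mu\in V$, let $P_\mu$ be the parabolic subgroup whose Levi has as roots the roots orthogonal to $\mu$.

Let $P$ be a parabolic subgroup with Levi $M$, and let $c\ge0$. A dominant $\mu\in V$ is \emph{$c$-deep for $P$} if $\pair\mu\alpha>c$ for every simple root $\alpha$ which is not a root of $M$. In that case $P_\mu\subset P$.

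\sssec{}
Let $Q$ be a parabolic subgroup with Levi $L$. A \emph{$Q$-reduction} of a $G$-bundle $\cG$ is a section $\sigma$ of $\cG/Q\to X_k$. It attaches a line bundle $\cL_\chi$ to each character $\chi$ of $Q/Z_G$. The \emph{slope} $s(\cG,\sigma)$ is the $W_L$-invariant element of $V$ with $\pair{s(\cG,\sigma)}\chi=\deg\cL_\chi$ for all such $\chi$. We fix an integer $r\ge1$ such that all slopes lie in $\frac1r\Lambda$.

\begin{thm}[{\cite{Beh95}, \cite[Theorem~2.3.3 (a), (c), (d)]{Sch15}}]\label{thm-HN}
For every $G$-bundle $\cG$ there is exactly one pair $(Q,\sigma)$ such that the induced $L$-bundle is semistable, the slope $\mu(\cG):=s(\cG,\sigma)$ is dominant, and $Q=P_{\mu(\cG)}$. Every reduction of $\cG$ to any parabolic subgroup has slope $\le\mu(\cG)$.
\end{thm}

This $\sigma$ is the \emph{canonical reduction}. For $P\supset P_{\mu(\cG)}$, it induces a $P$-reduction $\can_P(\cG)$.

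\sssec{}
For $v\in X(k)$, let $\cO_v$ be the completed local ring of $X_k$ and $F_v$ its fraction field. The letter $t$ always denotes the \emph{inverse} of a uniformizer; at the $l$ points $v$ over $u$ we take $t\in F_u$. A \emph{trivialization at $v$} of $\cG$ is a section $e$ over $\Spec\cO_v$. It is \emph{adapted} to a $Q$-reduction $\sigma$ if it lifts $\sigma$. Adapted trivializations exist and form a $Q(\cO_v)$-torsor.

A \emph{modification} of $\cG$ is a bundle $\cG'$ identified with $\cG$ outside finitely many points. At such a point, trivializations $e$ of $\cG$ and $e'$ of $\cG'$ satisfy $e'=eg$ with $g\in G(F_v)$, and every $g$ occurs. The \emph{type} at $v$ is the dominant coweight $\lambda$ such that $g\in G(\cO_v)t^\lambda G(\cO_v)$. Since $G/Q$ is proper, $\cG$ and $\cG'$ have the same $Q$-reductions, and we give them the same names.

\sssec{}\label{sssec-Y}
Let $Y$ be the fiber of $\Cht_{G,N,I,W}/\Xi$ over $\overline x$, and let $\cF$ be the Satake sheaf on $Y$. A point $y\in Y(k)$ is represented by a bundle $\cG$ with level structure on $N$ and a modification
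$$\phi\colon\cG\dashrightarrow\ta\cG=(\mathrm{Id}_X\times\mathrm{Frob}_k)^*\cG$$
at the paws (the coordinates of $\overline x$), which respects the level structure. The types of $\phi$ belong to a finite set depending only on $W$. The group $\Xi$ acts by central twists, so $\mu(y):=\mu(\cG)$ is well defined.

For dominant $\mu$, the condition $\mu(y)\le\mu$ defines an open substack $Y^{\le\mu}$, which is Deligne--Mumford and of finite type (\cite[Proposition~2.16]{Var04}, \cite[Proposition~2.3.4]{Xue20a}). We fix $j$ and abbreviate $H^j_c(-,\cF)$ to $H_c(-)$. The space in Theorem~\ref{thm-main} is
$$H=\varinjlim H_c(Y'),$$
where $Y'$ runs through the $Y^{\le\mu}$ or, equivalently, through all open substacks of finite type.

\sssec{}\label{sssec-Hecke}
We recall the Hecke action from \cite[2.20 and \S4.4]{Laf18}. No paw lies over $u$, so $\phi$ is an isomorphism there. A family $e=(e_v)_{v|u}$ of trivializations is \emph{rational} if $\phi(e)=\ta e$. By Lang's theorem rational trivializations exist, and they form a $K$-torsor. For $g\in G(F_u)$, the modification of $\cG$ trivialized by $eg$ is again a shtuka.

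For a dominant coweight $\lambda$ of $G$, the Hecke correspondence
$$Y\xleftarrow{\ a\ }\Gamma_\lambda\xrightarrow{\ b\ }Y,\qquad a(y\dashrightarrow y')=y,\quad b(y\dashrightarrow y')=y',$$
classifies modifications of shtukas of type $\lambda$ at each of the $l$ points over $u$. Both maps are finite \'etale. A rational trivialization of $y$ identifies $a^{-1}(y)$ with $Kt^\lambda K/K$, and one of $y'$ identifies $b^{-1}(y')$ with $Kt^{-\lambda}K/K$. There is a canonical isomorphism $a^*\cF\simeq b^*\cF$.

If $Y',Y''$ are open of finite type and $b(a^{-1}Y')\subset Y''$, pullback along the finite map $a$ and trace along the \'etale map $b$ give
$$h_\lambda=b_!a^*\colon H_c(Y')\longrightarrow H_c(a^{-1}Y')\longrightarrow H_c(Y'').$$
In the limit, $h_\lambda$ is the action on $H$ of an element of $\Hk$: the characteristic function of $Kt^\lambda K$ or of $Kt^{-\lambda}K$, according to conventions.

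\subsection{Reduction to a statement about strata}\label{ssec-strategy}

\sssec{}
We first put the strata in a total order. Choose a $\Q$-linear map $V\to\mathbb R$ whose values on the simple coroots are positive and linearly independent over $\Q$. It is injective, so it defines a translation invariant total order $\preceq$ on $V$ which refines $\le$.

Let $S$ be the set of dominant elements of $\frac1r\Lambda$. They are nonnegative combinations of simple coroots, so each has only finitely many predecessors in $S$. For $\mu\in S$, the conditions $\mu(y)\prec\mu$ and $\mu(y)\preceq\mu$ therefore define finite unions of substacks $Y^{\le\nu}$. We denote these open substacks by $Y^{\prec\mu}\subset Y^{\preceq\mu}$. The closed complement $Y^\mu$ is the locus $\mu(y)=\mu$, and there is an exact sequence of finite dimensional spaces
\begin{equation}\label{eq-exact}
H_c(Y^{\prec\mu})\longrightarrow H_c(Y^{\preceq\mu})\longrightarrow H_c(Y^\mu).
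\end{equation}

\sssec{}\label{sssec-Z}
Let $\mu\in S$, let $\lambda$ be a dominant coweight of $G$, and put $\mu'=\mu+l\lambda$. On $\Gamma_\lambda$ we have the familiar inequality $\mu(y')\le\mu(y)+l\lambda$, which is proved in Lemma~\ref{lem-slope}~(i) below. So $b$ maps $a^{-1}(Y^{\preceq\mu})$ to $Y^{\preceq\mu'}$ and $a^{-1}(Y^{\prec\mu})$ to $Y^{\prec\mu'}$. Put
$$Z=a^{-1}(Y^{\preceq\mu})\cap b^{-1}(Y^{\mu'})=a^{-1}(Y^{\mu})\cap b^{-1}(Y^{\mu'}).$$
This substack is closed in $a^{-1}(Y^{\preceq\mu})$ and open in $b^{-1}(Y^{\mu'})$. Hence $a_Z\colon Z\to Y^\mu$ is finite and unramified, and $b_Z\colon Z\to Y^{\mu'}$ is \'etale. Pullbacks compose and the trace commutes with base change, so the square
\begin{equation}\label{eq-square}
\begin{CD}
H_c(Y^{\preceq\mu}) @>{h_\lambda}>> H_c(Y^{\preceq\mu'})\\
@VVV @VVV\\
H_c(Y^{\mu}) @>{\overline h_\lambda}>> H_c(Y^{\mu'})
\end{CD}
\end{equation}
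commutes, where $\overline h_\lambda=(b_Z)_!\,a_Z^*$.

\begin{prop}\label{prop-covering}
There is a constant $c\ge0$, depending only on $G$, $I$ and $W$, with the following property. If $\mu$ is $c$-deep for $P_\lambda$, then $a_Z$ is an isomorphism and $b_Z$ is finite \'etale of degree $q^{l\pair\lambda{2\rho}}$.
\end{prop}

This is proved in Section~\ref{ssec-covering}. Since $(b_Z)_!\,b_Z^*$ is then multiplication by a power of $q$, it follows that \emph{$\overline h_\lambda$ is surjective} whenever $\mu$ is $c$-deep for $P_\lambda$.

\begin{proof}[Proof of Theorem \ref{thm-main}, granting Proposition \ref{prop-covering}]
Let $H^{\prec\mu}\subset H^{\preceq\mu}$ be the images in $H$ of the first two terms of \eqref{eq-exact}, and let $R_\mu\subset H_c(Y^\mu)$ be the image of the second arrow. Call $\mu\in S$ \emph{new} if $H^{\preceq\mu}\not\subset\Hk\cdot H^{\prec\mu}$. By induction along $(S,\preceq)$, the finite dimensional spaces $H^{\preceq\mu}$ with $\mu$ new generate $H$. It suffices to show that only finitely many $\mu$ are new.

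Suppose the contrary. The group $\frac1r\Lambda/l\Lambda$ is finite, and simple roots take values in $\frac1r\Z_{\ge0}$ on $S$. So we can extract a sequence $\mu_0,\mu_1,\dots$ of distinct new elements, all congruent modulo $l\Lambda$, such that for each simple root $\alpha$ the sequence $\pair{\mu_i}\alpha$ is either constant, or strictly increasing with all terms $>c$. Then $\mu_{i+1}=\mu_i+l\lambda_i$ for a dominant coweight $\lambda_i$ of $G$. Moreover $\mu_i\prec\mu_{i+1}$, and $\mu_i$ is $c$-deep for $P_{\lambda_i}$. We obtain surjections
$$H_c(Y^{\mu_0})\xrightarrow{\ \overline h_{\lambda_0}\ }H_c(Y^{\mu_1})\xrightarrow{\ \overline h_{\lambda_1}\ }H_c(Y^{\mu_2})\longrightarrow\cdots$$
which send $R_{\mu_i}$ into $R_{\mu_{i+1}}$, by \eqref{eq-square}.

The inverse images of the $R_{\mu_i}$ in $H_c(Y^{\mu_0})$ form an increasing chain, so two consecutive ones are equal. By surjectivity, $\overline h_{\lambda_i}(R_{\mu_i})=R_{\mu_{i+1}}$ for the corresponding $i$. Now \eqref{eq-square} and \eqref{eq-exact} give
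$$H^{\preceq\mu_{i+1}}=h_{\lambda_i}(H^{\preceq\mu_i})+H^{\prec\mu_{i+1}}\subset\Hk\cdot H^{\prec\mu_{i+1}}.$$
Thus $\mu_{i+1}$ is not new, a contradiction.
\end{proof}

The rest of the proof involves no cohomology.

\subsection{Effect of modifications on slopes}\label{ssec-slopes}

Let $\kappa\supset\Fq$ be a field, $\cO=\kappa[[t^{-1}]]$ and $\mathcal K=\kappa((t^{-1}))$. The Iwasawa decomposition says that $G(\mathcal K)$ is the disjoint union, over all coweights $\nu$, of the sets $t^\nu U(\mathcal K)G(\cO)$. The next lemma is classical (cf.\ \cite[4.4.4]{BT72}); the proof is included to fix signs.

\begin{lem}\label{lem-Iwasawa}
Let $\lambda$ be dominant and suppose that $t^\nu n\in G(\cO)t^\lambda G(\cO)$, with $n\in U(\mathcal K)$. Then $\nu$ lies in the convex hull of $W_G\lambda$. If $\nu=\lambda$, then $n\in U(\cO)$.
\end{lem}

\begin{proof}
In a representation of highest weight $\chi$, the matrix coefficients of an element of $G(\cO)t^\lambda G(\cO)$ have poles of order at most $\pair\lambda\chi$. The matrix of $t^\nu n$ has the $t^{\pair\nu{w\chi}}$, $w\in W_G$, among its diagonal entries. So $\pair\nu{w\chi}\le\pair\lambda\chi$ for all $w$ and all dominant $\chi$, which is the first claim.

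Let $f\in\kappa[U]$. For $\chi$ sufficiently dominant, the function $n^-zn^+\mapsto\chi(z)f(n^+)$ on the big cell $U^-TU$ extends to $G$. The extension is a matrix coefficient of the induced representation of highest weight $\chi$. Its value at $t^\lambda n$ is $t^{\pair\lambda\chi}f(n)$. So if $\nu=\lambda$, then $f(n)\in\cO$ for every $f$.
\end{proof}

\sssec{}
Let $\cG'$ be a modification of $\cG$ at one point $v$, and let $\sigma$ be a reduction to a parabolic subgroup $Q$ with Levi $L$. Take a trivialization $e$ of $\cG$ adapted to $\sigma$. By the Iwasawa decomposition, $\cG'$ has a trivialization $e'=et^\nu n$ with $n\in U(F_v)$. It is again adapted to $\sigma$, because $t^\nu n\in Q(F_v)$. The modification thus changes $\cL_\chi$ into $\cL_\chi(\pair\nu\chi\,v)$, whence
\begin{equation}\label{eq-change}
s(\cG',\sigma)=s(\cG,\sigma)+\frac1{|W_L|}\sum_{w\in W_L}w\nu .
\end{equation}

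\begin{defi}
Let $\pi$ be a $P_\lambda$-reduction of $\cG$. A modification $\cG'$ of type $\lambda$ is \emph{along $\pi$} if, at each point of modification, $\cG$ and $\cG'$ have trivializations $e$ and $e'$ adapted to $\pi$ with $e'=et^\lambda$.
\end{defi}

In the next two lemmas, $\cG'$ is a modification of $\cG$ at $m$ points, of type $\lambda$ at each of them, and $P=P_\lambda$.

\begin{lem}\label{lem-slope}
Let $\sigma$ be a reduction to a parabolic subgroup $Q$ with Levi $L$.
\begin{enumerate}
\item[(i)] We have $s(\cG',\sigma)\le s(\cG,\sigma)+m\lambda$. Consequently $\mu(\cG')\le\mu(\cG)+m\lambda$.
\item[(ii)] Suppose $Q\subset P$. Then $s(\cG',\sigma)=s(\cG,\sigma)+m\lambda$ if and only if the modification is along the $P$-reduction $\pi$ induced by $\sigma$. In that case the $L$-bundle of $(\cG,\sigma)$ is semistable if and only if that of $(\cG',\sigma)$ is.
\end{enumerate}
\end{lem}

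\begin{proof}
Treating one point at a time, we may assume $m=1$. By Lemma~\ref{lem-Iwasawa}, every $w\nu$ in \eqref{eq-change} lies in the convex hull of $W_G\lambda$, and so is $\le\lambda$. This gives the first inequality of (i). For the second, take $\sigma$ canonical for $\cG'$ and apply Theorem~\ref{thm-HN} to $\cG$.

The convex hull maps injectively to $V$ and has $\lambda$ as an extreme point. So equality forces $\nu=\lambda$, and then $n\in U(\cO_v)$ by Lemma~\ref{lem-Iwasawa}. Replacing $e'$ by $e'n^{-1}$, we see that the modification is along $\pi$.

Conversely, let $e'=et^\lambda$ with $e$ adapted to $\pi$, and let $M$ be the Levi of $P$. We have $P(\cO_v)=M(\cO_v)Q(\cO_v)$, and $t^\lambda$ is central in $M$. After multiplying $e$ and $e'$ by a common element of $M(\cO_v)$, we may therefore assume that they are adapted to $\sigma$. Then \eqref{eq-change} gives equality. The two $L$-bundles differ by the central element $t^\lambda$, so they induce the same $L^{\mathrm{ad}}$-bundle, and semistability depends only on the latter.
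\end{proof}

\begin{lem}\label{lem-top}
Let $\mu\in V$ be dominant with $P_\mu\subset P$, and put $\mu'=\mu+m\lambda$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\mu(\cG)=\mu$ and $\mu(\cG')=\mu'$;
\item[(b)] $\mu(\cG)=\mu$ and the modification is along $\can_P(\cG)$;
\item[(c)] $\mu(\cG')=\mu'$ and the modification is along $\can_P(\cG')$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $P_{\mu'}=P_\mu$. Assume (b), resp.\ (c), and let $\sigma$ be the canonical reduction of $\cG$, resp.\ $\cG'$. By Lemma~\ref{lem-slope}~(ii), $\sigma$ has slope $\mu$ in $\cG$ and slope $\mu'$ in $\cG'$, and both Levi bundles are semistable. So $\sigma$ is canonical for both bundles, and all three conditions hold.

Assume (a) and let $\sigma$ be the canonical reduction of $\cG'$. Then
$$\mu'=s(\cG',\sigma)\le s(\cG,\sigma)+m\lambda\le\mu+m\lambda=\mu'.$$
Equality holds throughout, and Lemma~\ref{lem-slope}~(ii) gives (c).
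\end{proof}

\subsection{Compatibility with Frobenius}\label{ssec-reducible}

That very unstable shtukas are reducible is known from the work of Drinfeld, L.~Lafforgue and Varshavsky; see \cite[Theorem~2.25]{Var04}. The form we need follows from Lemma~\ref{lem-top} by making an auxiliary modification at a general point.

\begin{lem}\label{lem-Frob}
There is a constant $c\ge0$, depending only on $G$, $I$ and $W$, with the following property. Let $(\cG,\phi)$ represent a point of $Y(k)$, and suppose that $\mu=\mu(\cG)$ is $c$-deep for a parabolic subgroup $P$. Then $\phi$ carries $\pi=\can_P(\cG)$ to $\ta\pi$, and there is a rational trivialization adapted to $\pi$.
\end{lem}

\begin{proof}
There are finitely many $P$, so we fix one, with Levi $M$. Choose a dominant coweight $\omega$ of $G$ with $P_\omega=P$. Let $\chi$ be the sum of the roots in the unipotent radical of $P$. It is a dominant character of $P/Z_G$ whose stabilizer in $W_G$ is $W_M$.

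Let $\sigma$ be the reduction $\phi^{-1}(\ta\pi)$ of $\cG$. Frobenius pullback preserves degrees, so $\pair{s(\ta\cG,\ta\pi)}\chi=\pair\mu\chi$. The types of $\phi$ are bounded. Hence Lemma~\ref{lem-slope}~(i), applied at each paw, gives an integer $d\ge1$ independent of the shtuka such that
\begin{equation}\label{eq-d}
\pair{s(\cG,\sigma)}\chi>\pair\mu\chi-d .
\end{equation}
Take $c\ge d\pair\omega\alpha$ for all simple roots $\alpha$. Then $\mu-d\omega$ is dominant and $P_{\mu-d\omega}\subset P$.

On a dense open subset of $X_k$, the relative position of $\pi$ and $\sigma$ is a fixed double coset $P\dot wP$, with $w\in W_G$. Choose a point $v$ there. Since $P\to P\dot wP/P$ is smooth and surjective, there is a trivialization $e$ at $v$ adapted to $\pi$ such that $e\dot w$ is adapted to $\sigma$. Let $\cG_0$ be the modification of $\cG$ at $v$ trivialized by $et^{-d\omega}$. Then $\cG$ is a modification of $\cG_0$ of type $d\omega$ along $\pi$, so $\mu(\cG_0)=\mu-d\omega$ by (c)$\Rightarrow$(a) in Lemma~\ref{lem-top}.

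The bundle $\cG_0$ is also trivialized by $(e\dot w)\,t^{-dw^{-1}\omega}$. From Theorem~\ref{thm-HN}, \eqref{eq-change} and \eqref{eq-d} we get
$$\pair{\mu-d\omega}\chi\ \ge\ \pair{s(\cG_0,\sigma)}\chi\ =\ \pair{s(\cG,\sigma)}\chi-d\pair\omega{w\chi}\ >\ \pair\mu\chi-d-d\pair\omega{w\chi}.$$
Thus $\pair\omega{\chi-w\chi}<1$. Now $\chi-w\chi$ is a sum of simple roots, so only roots of $M$ can occur in it. These are orthogonal to $\chi$ for a $W_G$-invariant scalar product, whence $\|w\chi\|^2=\|\chi\|^2+\|\chi-w\chi\|^2$. It follows that $w\chi=\chi$, so $w\in W_M$ and $\sigma=\pi$.

Near $u$, the map $\phi$ therefore restricts to an isomorphism between the $P$-bundle defined by $\pi$ and its Frobenius pullback. Lang's theorem, applied as in \ref{sssec-Hecke} but to the smooth connected group $P$, gives an adapted rational trivialization.
\end{proof}

\subsection{Proof of Proposition \ref{prop-covering}}\label{ssec-covering}

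Take $c$ from Lemma~\ref{lem-Frob} and put $P=P_\lambda$. Both $\mu$ and $\mu'$ are $c$-deep for $P$. We compute the fibers of $a_Z$ and $b_Z$ by Lemma~\ref{lem-top} with $m=l$.

\medskip
\noindent\textbf{Step 1: the map $a_Z$.}
Let $y\in Y^\mu(k)$, with bundle $\cG$. Use a rational trivialization adapted to $\can_P(\cG)$ to identify $a^{-1}(y)$ with $Kt^\lambda K/K$. By (a)$\Leftrightarrow$(b), a coset $gK$ belongs to $Z$ if and only if
$$g\in P(\cO_v)\,t^\lambda\, G(\cO_v)=t^\lambda G(\cO_v)\qquad\text{for all }v|u.$$
The equality holds because $t^{-\lambda}P(\cO_v)t^\lambda\subset P(\cO_v)$. Since $G(F_u)\cap G(\cO_v)=K$, the only such coset is $t^\lambda K$.

So the finite unramified map $a_Z$ has exactly one point over each $k$-point. It is therefore a surjective closed immersion, and an isomorphism because $Y^\mu$ is reduced.

\medskip
\noindent\textbf{Step 2: the map $b_Z$.}
Let $y'\in Y^{\mu'}(k)$, with bundle $\cG'$. Use a rational trivialization adapted to $\can_P(\cG')$ to identify $b^{-1}(y')$ with $Kt^{-\lambda}K/K$. By (a)$\Leftrightarrow$(c), a coset $gK$ belongs to $Z$ if and only if
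$$g\in P(\cO_v)\,t^{-\lambda}\,G(\cO_v)=U(\cO_v)\,t^{-\lambda}\,G(\cO_v)\qquad\text{for all }v|u.$$
Choose a representative $g=nt^{\nu}$ with $n\in U(F_u)$. The condition forces $\nu=-\lambda$, since the Iwasawa decomposition over $F_v$ is disjoint. Then $g^{-1}=t^\lambda n^{-1}$ lies in $Kt^\lambda K$, and Lemma~\ref{lem-Iwasawa} gives $n\in U(\cO_u)$. Conversely, every $nt^{-\lambda}$ with $n\in U(\cO_u)$ satisfies the condition. Hence
$$b_Z^{-1}(y')=U(\cO_u)\,t^{-\lambda}K/K\simeq U(\cO_u)\big/\,t^{-\lambda}U(\cO_u)t^{\lambda}.$$
This set has $q^{l\pair\lambda{2\rho}}$ elements, whatever $y'$ is.

Finally, $Z$ is open in the finite \'etale covering $b^{-1}(Y^{\mu'})$ of $Y^{\mu'}$. \'Etale locally on the base, $Z$ is thus a finite disjoint union of open subsets of the base, and the number of those containing a given $k$-point is constant. Each of them is then also closed. So $b_Z$ is finite \'etale of the stated degree. This proves Proposition~\ref{prop-covering}, and with it Theorem~\ref{thm-main}.\qed

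\begin{rem}
Of the sheaf $\cF$ we used only its constructibility and the isomorphisms $a^*\cF\simeq b^*\cF$. Of the coefficient ring we used only that it is noetherian and that $q$ is invertible in it. The same proof therefore works over the ring of integers of $E$, where it recovers \cite[Theorem~5.0.4]{Xue20c}. The case $u\in N$, left open in \cite{Xue20b}, is not treated here.
\end{rem}

\end{document}
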